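\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\wpr}{\mathbin{\#}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\GS}{\mathcal S_{1/2}}
\newcommand{\PE}{\mathscr P_E}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{propA}{Proposition A.1}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Weyl product and power weights]{The Weyl product on quasi-Banach
modulation spaces with power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

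\begin{abstract}
We determine all $p_j,q_j\in(0,\infty]$ and $s_j\in\mathbf R$, endpoints
included, for which the Weyl product is continuous from
$M^{p_1,q_1}_{s_1}\times M^{p_2,q_2}_{s_2}$ to $M^{p_0,q_0}_{s_0}$.
The result extends to general moderate weights and to all matrix
parametrized calculi. It contains the continuity theorem of Chen, Toft and
Wahlberg, closes the gap between their sufficient and necessary conditions,
and identifies the Weyl algebras among the spaces $M^{p,q}_s$.
\end{abstract}

\keywords{Weyl product, modulation spaces, quasi-Banach spaces, power
weights, endpoint estimates}
\subjclass[2020]{35S05, 47G30, 42B35, 42B25, 46A16}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we characterize continuity of the Weyl product on the
modulation spaces $M^{p,q}_s(\rr{2d})$, where $p,q\in(0,\infty]$ and
$s\in\mathbf R$. The weight is the power $\eabs Y^s$ of the frequency
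variable, so $s$ measures the smoothness of the symbol.

The Weyl product $a_1\wpr a_2$ is the Weyl symbol of
$\op^w(a_1)\circ\op^w(a_2)$. We ask for which values of the nine parameters
the estimate
\begin{equation}\label{eq:main}
\nm{a_1\wpr a_2}{M^{p_0,q_0}_{s_0}}\lesssim
\nm{a_1}{M^{p_1,q_1}_{s_1}}\nm{a_2}{M^{p_2,q_2}_{s_2}}
\end{equation}
holds for $a_1,a_2$ in the Gelfand--Shilov space $\GS(\rr{2d})$.

The answer is most symmetric in the following variables. Put $n=2d$ and
\begin{gather*}
(\alpha_0,\beta_0,\sigma_0)=\Big(1-\frac1{p_0},1-\frac1{q_0},-\frac{s_0}n\Big),
\\
(\alpha_j,\beta_j,\sigma_j)=\Big(\frac1{p_j},\frac1{q_j},\frac{s_j}n\Big),
\quad j=1,2.
\end{gather*}
Let $\alpha=\alpha_0+\alpha_1+\alpha_2$, define $\beta$ and $\sigma$
likewise, and set
\begin{gather*}
\rho=\max(1,1/p_0),\qquad
\gamma=\max\big(\tfrac12,\,1-\alpha_0,\,1-\alpha_1,\,1-\alpha_2,\,2-\alpha\big),
\\
u_0=\rho-\beta_1-\beta_2,\qquad u_1=1-\beta_0-\beta_2,\qquad
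u_2=1-\beta_0-\beta_1,
\\
\kappa=\max(0,\,u_0,\,u_1,\,u_2,\,1+\gamma-\beta).
\end{gather*}
Given $j\in\{0,1,2\}$, we always denote the two other indices by $i$ and
$k$. We call the parameters \emph{admissible} if the following hold.
\begin{itemize}
\item[(C1)] $\alpha\ge1$, that is, $1/p_0\le1/p_1+1/p_2$.
\item[(C2)] For each $j$ we have $\sigma_i+\sigma_k\ge0$, and
$\sigma_i+\sigma_k>u_j$ if $u_j>0$.
\item[(C3)] $\sigma\ge\kappa$, that is, $s_1+s_2-s_0\ge 2d\kappa$.
\item[(C4)] If $\sigma=\kappa>0$, then
\begin{itemize}
\item[(a)] $\beta\ge1$;
\item[(b)] $\kappa>\max(u_0,u_1,u_2)$, if $\sigma_i+\sigma_k=0$ for some $j$;
\item[(c)] for each $j$ with $\sigma_i+\sigma_k=u_j=0$,
\begin{equation}\label{eq:edge}
\max(1-\alpha_i,1-\alpha_k)<\gamma<1\quad\text{and}\quad
\alpha_i+\alpha_k+\beta_j\ge1.
\end{equation}
\end{itemize}
\end{itemize}

\begin{thm}\label{thm:intro}
Let $p_j,q_j\in(0,\infty]$ and $s_j\in\mathbf R$, $j=0,1,2$. Then
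\eqref{eq:main} holds if and only if the parameters are admissible.
\end{thm}

If $s_0=s_1=s_2=0$, then admissibility means $\alpha\ge1$ and $\kappa=0$.
Written out, this is
\begin{equation}\label{eq:unweighted}
\begin{gathered}
\frac1{p_0}\le\frac1{p_1}+\frac1{p_2},\qquad q_1,q_2\le q_0,\qquad
1\le\frac1{q_1}+\frac1{q_2},
\\
\frac1{q_0}+\max\Big(\frac1{p_0},\,1-\frac1{p_1},\,1-\frac1{p_2},\,
1+\frac1{p_0}-\frac1{p_1}-\frac1{p_2}\Big)\le\frac1{q_1}+\frac1{q_2}.
\end{gathered}
\end{equation}
Another consequence is that $M^{p,q}_s(\rr{2d})$ is an algebra under the
Weyl product exactly when
\begin{equation}\label{eq:algebra}
\begin{gathered}
s>2d\max\Big(0,\,\frac1p-\frac1q,\,1-\frac1p-\frac1q,\,1-\frac2q\Big),
\\
\text{or}\quad s=0\quad\text{and}\quad
\frac1q\ge\max\Big(\frac1p,\,1-\frac1p\Big).
\end{gathered}
\end{equation}
Condition (C4)(c) allows endpoint estimates that have no counterpart for
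convolutions. For instance, if $p\in[1,\infty]$ and $r,t\in(0,\infty]$, then
\begin{equation}\label{eq:example}
M^{p,\infty}_{2d/p'}\wpr M^{r,t}\subseteq M^{r,t}
\quad\Longleftrightarrow\quad p'<r,t<p<\infty .
\end{equation}

We prove Theorem \ref{thm:intro} for each of the products $\wpr_A$, where
$A$ is a real $d\times d$ matrix, and with the power weights multiplied by
general moderate weights.

The closest earlier work is due to Cordero, Toft and Wahlberg \cite{CoToWa}
and to Chen, Toft and Wahlberg \cite{ChToWa}. Both papers impose a
condition on the weights, \eqref{eq:W} below, and a separate condition on
the exponents. For exponents in $[1,\infty]$, \cite{CoToWa} shows that
\eqref{eq:unweighted} is the sharp condition. This followed
\cite{Sj,Gr,HoToWa,GrRz}, and products of more factors are treated in
\cite{CoToWa,ToOdd}. For exponents in $(0,\infty]$, the main theorem of
\cite{ChToWa} covers a proper part of \eqref{eq:unweighted}, and the
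necessary conditions found there are weaker than \eqref{eq:unweighted}.

These results concern the case $\kappa=0$. When $\kappa>0$, smoothness has to
make up for the exponents. One can then combine the known results with
embeddings, but this loses a little smoothness, so it never reaches
$\sigma=\kappa$, and it gives no necessary conditions. When all
$p_j=\infty$, the problem reduces to the discrete Young inequality with power
weights. For $q_j\ge1$ that inequality was studied, with its endpoints, by
Guo, Fan, Wu and Zhao \cite{GFWZ}; see also \cite{TJPT}. We do not use their
results. The range $\gamma<1$ lies beyond convolution inequalities.

As in \cite{ChToWa}, we pass to infinite matrices. We show that no
information is lost in this step; a similar equivalence for Wigner
distributions is proved in \cite{GCFZ}. We then find the sharp bound for
each triple of dyadic blocks of diagonals, and sum as in Bony's paraproduct
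decomposition \cite{Bony}. At the endpoints where this sum diverges we use
rearrangements, in the spirit of O'Neil \cite{ON}, and a Carleson embedding
together with the Fefferman--Stein inequality \cite{FS}.

Section \ref{sec:prel} contains notation and the reduction to matrices.
Sufficient conditions are proved in Section \ref{sec:suff} (Theorem
\ref{thm:suff}) and necessary conditions in Section \ref{sec:nec} (Theorem
\ref{thm:nec}). The Appendix extends the product from test functions to the
full modulation spaces.

\section{Preliminaries}\label{sec:prel}

\subsection{Weight functions and test functions}

We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on the
dimension, the calculus, the parameters and the weights. We write $f\asymp g$
if also $g\lesssim f$. Furthermore $t^+=\max(t,0)$,
$\eabs Y=(1+|Y|^2)^{1/2}$, and $|E|$ is the cardinality of a set $E$.

The class $\PE(\rr m)$ of moderate weights consists of the positive
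measurable $\omega$ such that $\omega(X+Y)\lesssim\omega(X)e^{c|Y|}$ for
some $c$. The test functions are those in $\GS$, which contains all
Gaussians. We refer to \cite{ChToWa} for this space, its dual $\GS'$, and
the standard facts in the next subsection.

\subsection{Pseudodifferential calculi and modulation spaces}

Fix a real $d\times d$ matrix $A$. For $a\in\GS'(\rr{2d})$ the operator
$\op_A(a)$ is given, in the sense of distributions, by
\[
\op_A(a)f(x)=(2\pi)^{-d}\iint a(x-A(x-y),\xi)f(y)
e^{i\langle x-y,\xi\rangle}\,dy\,d\xi .
\]
The map from symbols to kernels is bijective on $\GS$ and on $\GS'$. The
formula $\op_A(a_1\wpr_Aa_2)=\op_A(a_1)\circ\op_A(a_2)$ defines a product on
$\GS(\rr{2d})$, which is the Weyl product when $A=\frac12I$.

For $\Phi\in\GS(\rr{2d})\setminus0$ the short-time Fourier transform is
\[
V_\Phi a(X,Y)=(2\pi)^{-d}\big(a,e^{i\langle\cdo,Y\rangle}\Phi(\cdo-X)\big).
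\]
If $\omega\in\PE(\rr{4d})$, then $M^{p,q}_{(\omega),s}(\rr{2d})$ consists of
all $a\in\GS'(\rr{2d})$ for which
\[
\nm a{M^{p,q}_{(\omega),s}}=\big\Vert\eabs Y^s
\nm{V_\Phi a(X,Y)\,\omega(X,Y)}{L^p(dX)}\big\Vert_{L^q(dY)}
\]
is finite. Different windows give equivalent quasi-norms \cite{GaSa,ToGab}.
We omit $\omega$ if $\omega=1$, and $s$ if $s=0$.

For $X=(x,\xi)$ and $Y=(y,\eta)$ in $\rr{2d}$ put
\[
R_A(X,Y)=\big(x+A(y-x),\,\eta+A^*(\xi-\eta),\,\xi-\eta,\,y-x\big),
\qquad \omega^A=\omega\circ R_A .
\]
In the notation of \cite{ChToWa}, $R_A(X,Y)=T_A(Y,X)$. Let
$\phi(t)=\pi^{-d/4}e^{-|t|^2/2}$ and
$\phi_X=e^{i\langle\cdo,\xi\rangle}\phi(\cdo-x)$. Then
\begin{equation}\label{eq:gram}
(\phi_Y,\phi_X)=e^{\frac i2\langle x+y,\eta-\xi\rangle}e^{-|X-Y|^2/4}.
\end{equation}
We use the Gabor kernel $K_a(X,Y)=(\op_A(a)\phi_Y,\phi_X)$, as in
\cite{Gr,HoToWa}. A change of variables gives
\begin{equation}\label{eq:KV}
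\begin{gathered}
|K_a|=|V_\Phi a|\circ R_A,\quad\text{where}
\\
\Phi(x,\xi)=\int\phi(x+At)\,\phi(x+At-t)\,e^{-i\langle t,\xi\rangle}\,dt .
\end{gathered}
\end{equation}
By the inversion formula for the short-time Fourier transform,
\begin{equation}\label{eq:Kprod}
K_{a_1\wpr_Aa_2}(X,Z)=(2\pi)^{-d}\int K_{a_1}(X,Y)K_{a_2}(Y,Z)\,dY
\end{equation}
for $a_1,a_2\in\GS$.

Apart from the factor $e^{-(|X|^2+|Y|^2)/4}$, the function $|K_a|$ is the
modulus of an entire function of $(x-i\xi,y+i\eta)$. Hence, for each $r>0$,
\begin{equation}\label{eq:submean}
|K_a(X,Y)|^r\lesssim\iint_{|U|,|V|\le1}|K_a(X+U,Y+V)|^r\,dU\,dV
\end{equation}
(cf.\ \cite{GaSa}). At $X=Y=0$ this is subharmonicity. The general case
follows by composing $\op_A(a)$ with time-frequency shifts.

\subsection{Matrix classes}

From now on $x,y,z,h$ denote points of $\zz n$, where $n=2d$. A
\emph{matrix} is a non-negative function on $\zz n\times\zz n$. We write
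$B_1B_2$ for the matrix product and $w\cdot B$ for the entrywise product.
The diagonal $h$ consists of the entries $(x,x-h)$. Set
\[
|B|_p(h)=\nm{B(\cdo,\cdo-h)}{\ell^p},\qquad
\nm B{p,q,s}=\nm{\eabs\cdo^s|B|_p}{\ell^q},
\]
and $\nm B{p,q}=\nm B{p,q,0}$. These are the quasi-norms of the classes
$\mathbb U^{p,q}$ in \cite{ToCont,ChToWa}. The $r$th power of
$\nm\cdo{p,q,s}$ is subadditive when $r\le\min(1,p,q)$. If matrices live on
disjoint sets of diagonals, their quasi-norms add in the sense of $\ell^q$.

For $E\subseteq\zz n$, let $B^E$ be the restriction of $B$ to the diagonals
in $E$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\nm{B^E}{p,q}\le|E|^{(1/q-1/\tilde q)^+}\nm{B^E}{p,\tilde q}.
\end{equation}
For $m\ge0$ put $D_m=\{h:2^m\le1+|h|<2^{m+1}\}$ and $B^{(m)}=B^{D_m}$. The
dyadic cubes of side $2^m$ partition $\zz n$. For such a cube $Q$ we put
$Q^*=Q+\{h:|h|\le2^{m+1}\}$. For fixed $m$ the sets $Q^*$ have bounded
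overlap.

Our main object is the inequality
\begin{equation}\label{eq:M}
\nm{B_1B_2}{p_0,q_0,s_0}\lesssim\nm{B_1}{p_1,q_1,s_1}\nm{B_2}{p_2,q_2,s_2}.
\end{equation}
By monotone convergence it suffices to consider finitely supported matrices.
If $\alpha_0,\beta_0\ge0$, then by duality \eqref{eq:M} is equivalent to
\begin{equation}\label{eq:T}
\sum_{x,y,z}B_1(x,y)B_2(y,z)B_0(z,x)\lesssim
\prod_{j=0}^2\nm{B_j}{1/\alpha_j,1/\beta_j,n\sigma_j}.
\end{equation}
This form is invariant under cyclic permutations of the indices. Both
inequalities become stronger when some $\alpha_j$ is decreased.

\begin{lemma}\label{lem:convex}
The set of $(\alpha_j,\beta_j,\sigma_j)_{j=0}^2$, with
$\alpha_j,\beta_j\ge0$, for which \eqref{eq:T} holds is convex.
\end{lemma}

\begin{proof}
We have $\nm B{1/\alpha_j,1/\beta_j,n\sigma_j}\le1$ if and only if
\[
B(x,x-h)\le\mu(x,h)^{\alpha_j}\nu(h)^{\beta_j}\eabs h^{-n\sigma_j}
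\]
for some $\mu,\nu\ge0$ with $\sum_x\mu(x,h)\le1$ and $\sum_h\nu(h)\le1$.
Here $0^0=1$. For fixed $\mu$ and $\nu$ in each of the three factors, the
left-hand side of \eqref{eq:T} is log-convex in the parameters, by
H\"older's inequality.
\end{proof}

\subsection{Pseudodifferential operators and Gabor matrices}

Let $\theta=2\sqrt\pi$ and $P_x=\theta(x+[0,1]^n)$. To a symbol $a$ and a
weight $\omega$ we assign the matrices
\[
[a](x,y)=\sup_{P_x\times P_y}|K_a|,\qquad w(x,y)=\omega^A(\theta x,\theta y).
\]

\begin{lemma}\label{lem:norm}
We have $\nm a{M^{p,q}_{(\omega),s}}\asymp\nm{w\cdot[a]}{p,q,s}$.
\end{lemma}

\begin{proof}
For fixed $Z$, the first half of $R_A(X,X-Z)$ is a translate of $X$, and the
second half is a rotation of $Z$. Thus \eqref{eq:KV} gives
\[
\nm a{M^{p,q}_{(\omega),s}}\asymp\big\Vert\eabs Z^s
\nm{(K_a\omega^A)(X,X-Z)}{L^p(dX)}\big\Vert_{L^q(dZ)} .
\]
Since $\omega$ is moderate, this is $\lesssim\nm{w\cdot[a]}{p,q,s}$.
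Conversely, let $r=\min(1,p,q)$. By \eqref{eq:submean} there is a constant
$C$ such that
\[
[a](x,x-h)^r\lesssim\iint_{|U|,|V|\le C}|K_a(X+U,X-Z+V)|^r\,dU\,dV
\]
for $X\in P_x$ and $Z\in P_h$. Multiply by the weights and apply
Minkowski's inequality in $L^{q/r}(dZ;L^{p/r}(dX))$.
\end{proof}

Let $\Gamma(x,y)=e^{-|x-y|^2}$. Replacing $B$ by $B(\cdo-x,\cdo-y)$
increases $\nm{w\cdot B}{p,q,s}$ by at most a factor $Ce^{c(|x|+|y|)}$.
Therefore
\begin{equation}\label{eq:Gamma}
\nm{w\cdot(\Gamma B\Gamma)}{p,q,s}\lesssim\nm{w\cdot B}{p,q,s}.
\end{equation}

\begin{prop}\label{prop:transfer}
Let $\omega_j\in\PE(\rr{4d})$, with associated matrices $w_j$, $j=0,1,2$.
Then
\begin{equation}\label{eq:general}
\nm{a_1\wpr_Aa_2}{M^{p_0,q_0}_{(\omega_0),s_0}}\lesssim
\nm{a_1}{M^{p_1,q_1}_{(\omega_1),s_1}}\nm{a_2}{M^{p_2,q_2}_{(\omega_2),s_2}}
\end{equation}
holds for all $a_1,a_2\in\GS(\rr{2d})$ if and only if
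\begin{equation}\label{eq:Mw}
\nm{w_0\cdot(B_1B_2)}{p_0,q_0,s_0}\lesssim
\nm{w_1\cdot B_1}{p_1,q_1,s_1}\nm{w_2\cdot B_2}{p_2,q_2,s_2}
\end{equation}
holds for all matrices $B_1,B_2$.
\end{prop}

\begin{proof}
By \eqref{eq:Kprod} we have $[a_1\wpr_Aa_2]\lesssim[a_1][a_2]$. So
\eqref{eq:Mw} implies \eqref{eq:general}, by Lemma \ref{lem:norm}.

Conversely, let $B_1,B_2$ be finitely supported and define $a_j\in\GS$ by
\[
\op_A(a_j)f=\sum_{x,y}B_j(x,y)\,(f,\phi_{\theta y})\,\phi_{\theta x}.
\]
By \eqref{eq:gram}, $[a_j]\lesssim\Gamma B_j\Gamma$. Since $\theta^2=4\pi$,
the same formula gives
\[
\Gamma_0(x,y):=(\phi_{\theta y},\phi_{\theta x})=e^{-\pi|x-y|^2}>0 .
\]
Thus there is no cancellation, and
\[
K_{a_1\wpr_Aa_2}(\theta x,\theta z)
=(\Gamma_0B_1\Gamma_0B_2\Gamma_0)(x,z)\ge(B_1B_2)(x,z).
\]
Now \eqref{eq:Mw} follows from \eqref{eq:general}, Lemma \ref{lem:norm} and
\eqref{eq:Gamma}.
\end{proof}

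\section{Composition of pseudodifferential operators with symbols in
weighted modulation spaces}\label{sec:suff}

In this section we show that admissibility is sufficient. The additional
weights are subject to the condition used in \cite{ChToWa},
\begin{equation}\label{eq:W}
\omega_0^A(X,Z)\lesssim\omega_1^A(X,Y)\,\omega_2^A(Y,Z),\qquad
X,Y,Z\in\rr{2d}.
\end{equation}

\begin{thm}\label{thm:suff}
Let $A$ be a real $d\times d$ matrix, and let $\omega_j\in\PE(\rr{4d})$
satisfy \eqref{eq:W}. Suppose that $p_j,q_j\in(0,\infty]$ and
$s_j\in\mathbf R$, $j=0,1,2$, are admissible. Then $\wpr_A$ extends from
$\GS(\rr{2d})$ to a continuous bilinear map
\[
M^{p_1,q_1}_{(\omega_1),s_1}(\rr{2d})\times
M^{p_2,q_2}_{(\omega_2),s_2}(\rr{2d})\to
M^{p_0,q_0}_{(\omega_0),s_0}(\rr{2d})
\]
which satisfies \eqref{eq:general}. The extension is unique in the sense of
Proposition {\rm A.1}.
\end{thm}

The theorem rests on the following result for matrices.

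\begin{prop}\label{prop:matrix}
If the parameters are admissible, then \eqref{eq:M} holds.
\end{prop}

We prepare its proof with six lemmas. Throughout this section we assume
$\alpha\ge1$. Then
\begin{equation}\label{eq:gammarho}
\gamma\le\rho\le2\gamma,\qquad\text{and}\qquad
\gamma=\rho\quad\text{if}\quad\rho>1 .
\end{equation}
The first lemma combines the convolution argument of \cite{ChToWa} with the
interpolation argument of \cite{CoToWa}.

\begin{lemma}\label{lem:unw}
If $\kappa=0$, then \eqref{eq:M} holds with $s_0=s_1=s_2=0$.
\end{lemma}

\begin{proof}
Suppose first that $\beta\ge1+\rho$. The $1/\rho$th power of the
$\ell^{p_0}$ quasi-norm is subadditive, and $1/p_0\le1/p_1+1/p_2$. Hence
\[
|B_1B_2|_{p_0}^{1/\rho}\le|B_1|_{p_1}^{1/\rho}*|B_2|_{p_2}^{1/\rho}.
\]
Young's inequality $\ell^{r_1}*\ell^{r_2}\subseteq\ell^{r_0}$ holds for all
$r_j\in(0,\infty]$ with $r_1,r_2\le r_0$ and $1+1/r_0\le1/r_1+1/r_2$. The
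exponents $r_j=\rho q_j$ satisfy this, because $u_1,u_2\le0$ and
$\beta\ge1+\rho$. This gives the assertion.

Otherwise $1+\gamma\le\beta<1+\rho$, so $\rho=1$ by \eqref{eq:gammarho}. Put
$\ep=2-\beta$, so that $0<\ep\le1-\gamma\le\frac12$. From $u_j\le0$ we get
$\beta_j\le1-\ep$ for all $j$, and hence also $\beta_j\ge\ep$. The definition
of $\gamma$ gives $\alpha_j\ge\ep$ and $\alpha\ge1+\ep$. We decrease the
$\alpha_j$ until $\alpha=1+\ep$, keeping $\alpha_j\ge\ep$. Then
\[
(\alpha_j,\beta_j)=(1-2\ep)(\tilde\alpha_j,\tilde\beta_j)
+2\ep\big(\tfrac12,\tfrac12\big)
\]
with $\tilde\alpha_j,\tilde\beta_j\in[0,1]$, $\sum\tilde\alpha_j=1$ and
$\sum\tilde\beta_j=2$. At $(\tilde\alpha_j,\tilde\beta_j)$ the inequality
\eqref{eq:T} holds by the first case. When all parameters equal $\frac12$ it
is the product inequality for Hilbert--Schmidt norms. Lemma
\ref{lem:convex} completes the proof.
\end{proof}

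\begin{lemma}\label{lem:one}
If $E_0,E_1,E_2\subseteq\zz n$ have at most $N$ points each, then
\[
\nm{(B_1^{E_1}B_2^{E_2})^{E_0}}{p_0,q_0}\lesssim
N^\kappa\nm{B_1^{E_1}}{p_1,q_1}\nm{B_2^{E_2}}{p_2,q_2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gammarho},
\[
u_0+u_1+u_2=2+\rho-2\beta\le2(1+\gamma-\beta)\le2\kappa .
\]
So we can choose $t_j\in[0,\kappa-u_j]$ with $t_0+t_1+t_2=\kappa$. Replace
each $\beta_j$ by $\beta_j+t_j$. Then $u_j$ becomes $u_j-\kappa+t_j\le0$, and
$\beta$ becomes $\beta+\kappa\ge1+\gamma$. Thus the new value of $\kappa$ is
$0$.

If the new $\beta_0$ exceeds $1$, we lower it to $1$. We still have
$\kappa=0$, since then $u_1,u_2\le0$ and
$1+\gamma-\beta=\gamma-\beta_1-\beta_2\le u_0\le0$. Apply Lemma
\ref{lem:unw} with the new exponents. By \eqref{eq:holder}, returning to the
old exponents costs at most $N^{t_0}N^{t_1}N^{t_2}=N^\kappa$.
\end{proof}

For $\mathbf m=(m_0,m_1,m_2)$ with non-negative integer entries, put
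\[
C_{\mathbf m}=\big(B_1^{(m_1)}B_2^{(m_2)}\big)^{(m_0)} .
\]
Let $\mathcal I_j$ be the set of $\mathbf m$ with $m_j\le m_i,m_k$ and
$|m_i-m_k|\le1$. By the triangle inequality, $C_{\mathbf m}=0$ unless
$\mathbf m\in\mathcal I_0\cup\mathcal I_1\cup\mathcal I_2$. We also put
\[
\lambda=\max(\rho,\beta_1+\beta_2)=\beta_1+\beta_2+u_0^+ .
\]
If $1/q_0\le\lambda$, then $\nm\cdo{p_0,q_0,s_0}^{1/\lambda}$ is subadditive.

\begin{lemma}\label{lem:two}
Suppose $1/q_0\le\lambda$ and $\mathbf m\in\mathcal I_j$. Then
\[
\nm{C_{\mathbf m}}{p_0,q_0}\lesssim2^{n\kappa m_j}\,2^{nu_j^+(m_i-m_j)}
\nm{B_1^{(m_1)}}{p_1,q_1}\nm{B_2^{(m_2)}}{p_2,q_2}.
\]
\end{lemma}

\begin{proof}
We may assume $B_l=B_l^{(m_l)}$ for $l=1,2$. Let $Q$ run through the dyadic
cubes of side $2^{m_j}$ that meet $D_{m_i}\cup D_{m_k}$. Their number is
$L\lesssim2^{n(m_i-m_j)}$.

Let $j=1$. Then $(B_1B_2)^Q=(B_1B_2^{Q^*})^Q$, so Lemma \ref{lem:one} gives
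\[
\nm{C_{\mathbf m}}{p_0,q_0}\lesssim2^{n\kappa m_1}\nm{B_1}{p_1,q_1}
\big\Vert\big(\nm{B_2^{Q^*}}{p_2,q_2}\big)_Q\big\Vert_{\ell^{q_0}} .
\]
Since $u_1=1/q_0-1/q_2$, the last factor is
$\lesssim L^{u_1^+}\nm{B_2}{p_2,q_2}$. The case $j=2$ is symmetric.

Let $j=0$. Then $C_{\mathbf m}=\sum_Q(B_1^QB_2^{-Q^*})^{(m_0)}$. By
subadditivity and Lemma \ref{lem:one},
\[
\nm{C_{\mathbf m}}{p_0,q_0}\lesssim2^{n\kappa m_0}
\big\Vert\big(\nm{B_1^Q}{p_1,q_1}\nm{B_2^{-Q^*}}{p_2,q_2}\big)_Q
\big\Vert_{\ell^{1/\lambda}} .
\]
By H\"older's inequality the last factor is
$\lesssim L^{u_0^+}\nm{B_1}{p_1,q_1}\nm{B_2}{p_2,q_2}$.
\end{proof}

Lemma \ref{lem:two} will suffice except when $\sigma=\kappa>0$ and
$\sigma_i+\sigma_k=0$ for some $j$. That case reduces to an inequality with a
single weight, in which
\begin{equation}\label{eq:critical}
\beta\ge1,\qquad\kappa>\max(0,u_0,u_1,u_2),\qquad
\sigma_j=\kappa,\qquad\sigma_i=\sigma_k=0 .
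\end{equation}
Note that then $\kappa=1+\gamma-\beta$. We treat $u_j<0$ and $u_j=0$
separately.

\begin{lemma}\label{lem:interior}
If \eqref{eq:critical} holds and $u_j<0$, then \eqref{eq:M} holds.
\end{lemma}

\begin{proof}
Put $\beta_j^*=\beta_j+\kappa$, and $\beta_l^*=\beta_l$ for $l\ne j$. The
$\beta_l^*$ have sum $1+\gamma$, and the corresponding numbers $u_l^*$ are
all negative. In particular
\[
\beta_1^*,\beta_2^*>1-\beta_0^*=\beta_1^*+\beta_2^*-\gamma>\rho-\gamma\ge0 .
\]
Hence there is $\eta\in(0,\kappa/2]$ with the following property. If
$|t_l|\le2\eta$ and $t_0+t_1+t_2=0$, then Lemma \ref{lem:unw} applies to the
exponents $p_l,\tilde q_l$, where
\[
1/\tilde q_0=1-\beta_0^*-t_0,\qquad 1/\tilde q_l=\beta_l^*+t_l,\quad l=1,2 .
\]

For $l=1,2$ we choose a partition $(E_{l,m})_{m\ge0}$ of $\zz n$ and a
sequence $b_l$, both independent of the $t_l$, such that
\begin{equation}\label{eq:input}
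\nm{B_l^{E_{l,m}}}{p_l,\tilde q_l}\lesssim2^{nmt_l}b_l(m),\qquad
\nm{b_l}{\ell^{q_l}}\lesssim\nm{B_l}{p_l,q_l,s_l}.
\end{equation}
If $l=j$, take $E_{l,m}=D_m$ and $b_l(m)=\nm{B_l^{(m)}}{p_l,q_l,s_l}$, and use
\eqref{eq:holder}. If $l\ne j$, enumerate the diagonals so that the values
$c(1)\ge c(2)\ge\cdots$ of $|B_l|_{p_l}$ decrease. Let $E_{l,m}$ consist of
the diagonals with number in $[2^{nm},2^{n(m+1)})$, and take
$b_l(m)=2^{nm/q_l}c(2^{nm})$.

Next let $1/r=1-\beta_0^*+\kappa$. We choose sets $E_{0,m}$ with
$|E_{0,m}|\lesssim2^{nm}$ such that
\begin{equation}\label{eq:output}
\nm{B_1B_2}{p_0,q_0,s_0}\lesssim\nm{b_0}{\ell^{q_0}},\qquad
b_0(m):=2^{-nm\kappa}\nm{(B_1B_2)^{E_{0,m}}}{p_0,r}.
\end{equation}
If $j=0$, then $r=q_0$ and $s_0=-n\kappa$, and we take $E_{0,m}=D_m$. If
$j\ne0$, let $c$ be the decreasing rearrangement of $|B_1B_2|_{p_0}$, and let
$E_{0,m}$ consist of the first $2^{nm}$ diagonals in this order. Then
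$b_0(m)\ge2^{nm/q_0}c(2^{nm})$, which gives \eqref{eq:output}.

We have $1/r-1/\tilde q_0=\kappa+t_0\ge0$. Thus \eqref{eq:holder}, Lemma
\ref{lem:unw} and \eqref{eq:input} give
\begin{multline*}
2^{-nm_0\kappa}
\nm{(B_1^{E_{1,m_1}}B_2^{E_{2,m_2}})^{E_{0,m_0}}}{p_0,r}
\\
\lesssim2^{n(t_0m_0+t_1m_1+t_2m_2)}b_1(m_1)b_2(m_2).
\end{multline*}
Choose $t_l=-\eta\operatorname{sgn}(m_l-m_0)$ for $l=1,2$, and
$t_0=-t_1-t_2$. The power of $2$ on the right becomes
$2^{-n\eta(|m_1-m_0|+|m_2-m_0|)}$. Let $\tau=\min(1,p_0,r,q_1,q_2)$ and
$g(m)=2^{-n\eta\tau|m|}$. Summation over $m_1$ and $m_2$ gives
\[
b_0^\tau\lesssim(g*b_1^\tau)\,(g*b_2^\tau).
\]
Since $\beta\ge1$ means $1/q_0\le1/q_1+1/q_2$, the inequalities of H\"older
and Young give
$\nm{b_0}{\ell^{q_0}}\lesssim\nm{b_1}{\ell^{q_1}}\nm{b_2}{\ell^{q_2}}$.
\end{proof}

For the case $u_j=0$ we use the maximal function
\[
\mathcal M_rf(x)=\sup_{Q\ni x}\Big(\frac1{|Q|}\sum_{y\in Q}|f(y)|^r\Big)^{1/r},
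\]
with the supremum over all cubes in $\zz n$. The Fefferman--Stein inequality
\cite{FS}, applied to functions that are constant on unit cubes, states that
\begin{equation}\label{eq:FS}
\big\Vert\nm{\mathcal M_rf_y(h)}{\ell^p_y}\big\Vert_{\ell^q_h}\lesssim
\big\Vert\nm{f_y(h)}{\ell^p_y}\big\Vert_{\ell^q_h},\qquad r<p,q<\infty .
\end{equation}

\begin{lemma}\label{lem:carleson}
Let $0<\ep<\frac12$ and $r=1/(1-\ep)$, and suppose
$|B|_{1/\ep}(h)\le\eabs h^{-n(1-\ep)}$ for all $h$. Then
\[
\sum_{x,z}B(z,x)f(x)g(z)\lesssim\sum_x\mathcal M_rf(x)\,\mathcal M_rg(x)
\]
for all finitely supported $f,g\ge0$.
\end{lemma}

\begin{proof}
Put $F=\mathcal M_rf\cdot\mathcal M_rg$. For a dyadic cube $Q$ of side $2^m$
let
\[
\tau_Q=|Q|^{2(1-\ep)}\nm{B^{(m)}}{\ell^{1/\ep}(Q\times\zz n)} .
\]
By H\"older's inequality,
\[
\sum_{z\in Q}\sum_xB^{(m)}(z,x)f(x)g(z)\le
\frac{\tau_Q}{|Q|^{2/r}}\nm f{\ell^r(Q^*)}\nm g{\ell^r(Q^*)}
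\lesssim\tau_Q\min_QF .
\]
It therefore suffices to show $\sum_Q\tau_Q\min_QF\lesssim\sum_xF(x)$, where
$Q$ runs through the dyadic cubes of all sizes.

The hypothesis gives $\nm{B^{(m)}}{\ell^{1/\ep}}\lesssim2^{-nm(1-2\ep)}$. So
the family of all $\tau_Q$ with side $2^m$ has $\ell^{1/\ep}$ norm
$\lesssim2^{nm}$. If $P$ is a dyadic cube of side $2^l$, H\"older's
inequality now yields the Carleson condition
\[
\sum_{Q\subseteq P}\tau_Q\lesssim
\sum_{m=0}^l2^{nm}\,2^{n(l-m)(1-\ep)}\lesssim|P| .
\]
For $t>0$ the set $\Omega_t=\{F>t\}$ is finite, and it is the disjoint union
of its maximal dyadic cubes. Hence
$\sum_{Q\subseteq\Omega_t}\tau_Q\lesssim|\Omega_t|$. Integration with respect
to $t$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:edge}
If \eqref{eq:critical} and \eqref{eq:edge} hold and $u_j=0$, then
\eqref{eq:M} holds.
\end{lemma}

\begin{proof}
Put $\ep=1-\gamma>0$. By \eqref{eq:gammarho} we have $\rho=1$. Thus
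$\beta_i+\beta_k=1$, $\kappa=\gamma-\beta_j$ and $0\le\beta_j<\gamma$. The
inequalities $\kappa>u_i,u_k$ say that $\beta_i,\beta_k>\ep$, so
$\ep<\frac12$. Moreover $\alpha_j\ge\ep$, $\alpha_i,\alpha_k>\ep$ and
$\alpha\ge1+\ep$. We may therefore prove \eqref{eq:T} instead, and by cyclic
symmetry we may assume $j=0$.

Let $t=(1-\alpha_1-\alpha_2)^+$. Then $t\le\beta_0$ by \eqref{eq:edge}, and
$\alpha_0\ge\ep+t$. After decreasing the $\alpha_l$ we have
\begin{gather*}
\alpha_0=\ep+t,\qquad\alpha_1+\alpha_2=1-t,\qquad\beta_1+\beta_2=1,\qquad
\alpha_1,\alpha_2,\beta_1,\beta_2>\ep,
\\
t\le\beta_0<1-\ep,\qquad\sigma_0=1-\ep-\beta_0,\qquad\sigma_1=\sigma_2=0 .
\end{gather*}
We prove \eqref{eq:T} for all such parameters, in three steps.

\emph{Step 1: $\beta_0=t=0$.} If $B_0$ has quasi-norm one, it satisfies the
hypothesis of Lemma \ref{lem:carleson}. Put $f_y(h)=B_1(y+h,y)$ and
$g_y(h)=B_2(y,y+h)$. We apply the lemma to $B_1(\cdo,y)$ and $B_2(y,\cdo)$
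for each $y$. Since $\mathcal M_r$ commutes with translations, the left-hand
side of \eqref{eq:T} is
\[
\lesssim\sum_h\sum_y\mathcal M_rf_y(h)\,\mathcal M_rg_y(h).
\]
Use H\"older's inequality with exponents $1/\alpha_1,1/\alpha_2$ in $y$ and
$1/\beta_1,1/\beta_2$ in $h$. All four exponents lie in $(r,\infty)$, so
\eqref{eq:FS} removes the maximal functions. Finally,
\[
\nm{f_y(h)}{\ell^{1/\alpha_1}_y}=|B_1|_{1/\alpha_1}(h),\qquad
\nm{g_y(h)}{\ell^{1/\alpha_2}_y}=|B_2|_{1/\alpha_2}(-h),
\]
and \eqref{eq:T} follows.

\emph{Step 2: $\beta_0=t>0$.} Put $\ep'=\ep/(1-t)$, which is less than
$\frac12$. Since $\ep<\beta_1<1-\ep$, we can write $\beta_1=(1-t)b'+tb''$
with $b'\in(\ep',1-\ep')$ and $b''\in[0,1]$. Then
$(\alpha_0,\alpha_1,\alpha_2;\beta_0,\beta_1,\beta_2;\sigma_0)$ equals
\[
(1-t)\Big(\ep',\frac{\alpha_1}{1-t},\frac{\alpha_2}{1-t};\,
0,b',1-b';\,1-\ep'\Big)+t\,(1,0,0;\,1,b'',1-b'';\,0).
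\]
Step 1, with $\ep'$ in place of $\ep$, covers the first point. Lemma
\ref{lem:unw} covers the second. Apply Lemma \ref{lem:convex}.

\emph{Step 3: $t<\beta_0<1-\ep$.} Keep the $\alpha_l$ and $\beta_1,\beta_2$
fixed. The inequality holds at $(\beta_0,\sigma_0)=(t,1-\ep-t)$ by Steps 1
and 2. It holds at $(\beta_0,\sigma_0)=(1-\ep,0)$ by Lemma \ref{lem:unw}.
Apply Lemma \ref{lem:convex} once more.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matrix}]
If $\sigma=0$, then $\kappa=0$, and (C2) forces all $\sigma_j$ to vanish.
This is Lemma \ref{lem:unw}. So assume $\sigma>0$.

We first reduce to the case $1/q_0\le\lambda$. Suppose
$t=1/q_0-\lambda>0$. Then $\beta<1$ and $u_1,u_2>0$, and (C3) and (C4)(a)
give $\sigma>\kappa$. Replace $(\beta_0,\sigma_0)$ by
$(\beta_0+t,\sigma_0-t-\eta)$ with $\eta>0$ small. By H\"older's inequality
this makes \eqref{eq:M} stronger. The numbers $u_1$, $u_2$ and
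$1+\gamma-\beta$ decrease by $t$. The new values of $u_1,u_2$ are
$\lambda-\beta_2$ and $\lambda-\beta_1$, which are at least $u_0^+$. So
$\kappa$ also decreases by $t$. For small $\eta$ the new parameters still
satisfy (C2) and $\sigma>\kappa$, and now $1/q_0=\lambda$.

It suffices to estimate $\Pi_j=\sum_{\mathbf m\in\mathcal I_j}C_{\mathbf m}$
for each $j$. Put $b_l(m)=\nm{B_l^{(m)}}{p_l,q_l,s_l}$, so that
$\nm{b_l}{\ell^{q_l}}=\nm{B_l}{p_l,q_l,s_l}$. Put also
\[
\Delta=\sigma-\kappa\ge0,\qquad\Delta_j=\sigma_i+\sigma_k-u_j^+\ge0 .
\]
Inserting the weights in Lemma \ref{lem:two} gives
\begin{equation}\label{eq:block}
\nm{C_{\mathbf m}}{p_0,q_0,s_0}\lesssim
2^{-n\Delta m_j}\,2^{-n\Delta_j(m_i-m_j)}\,b_1(m_1)b_2(m_2),\qquad
\mathbf m\in\mathcal I_j .
\end{equation}
By (C2), $\Delta_j=0$ happens only if $u_j\le0$ and $\sigma_i+\sigma_k=0$.
Geometrically decaying terms can be summed by subadditivity. There are four
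cases.

\emph{Case 1: $\Delta>0$, $\Delta_j>0$.} The whole sum converges
geometrically.

\emph{Case 2: $\Delta>0$, $\Delta_j=0$.} Fix $m_j$ and $m_i-m_k$, and sum
over the remaining index. If $j=1$, the terms live on disjoint sets of
diagonals, and $q_2\le q_0$. The case $j=2$ is symmetric. If $j=0$, then
$\lambda=\beta_1+\beta_2$, and we use the subadditivity of the $1/\lambda$th
power and H\"older's inequality. In each case the partial sum has quasi-norm
\[
\lesssim2^{-n\Delta m_j}\nm{b_1}{\ell^{q_1}}\nm{b_2}{\ell^{q_2}},
\]
and this can be summed over $m_j$.

\emph{Case 3: $\Delta=0$, $\Delta_j>0$.} Fix $m_i-m_j$ and $m_k-m_j$. The
remaining terms have distinct $m_0$, so their quasi-norms add in
$\ell^{q_0}$. By (C4)(a), $1/q_0\le1/q_1+1/q_2$. Hence the partial sum has
quasi-norm
\[
\lesssim2^{-n\Delta_j(m_i-m_j)}\nm{b_1}{\ell^{q_1}}\nm{b_2}{\ell^{q_2}},
\]
and this can be summed over the two differences.

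\emph{Case 4: $\Delta=\Delta_j=0$.} Now $\sigma_j=\kappa>0$ and
$\sigma_i+\sigma_k=0$. The weights with indices $i$ and $k$ cancel on
$\mathcal I_j$. More precisely, put $v_l(x,y)=\eabs{x-y}^{s_l}$. Then,
according as $j=0$, $1$ or $2$, we have entrywise
\begin{gather*}
\Pi_0\lesssim(v_1\cdot B_1)(v_2\cdot B_2),
\\
v_0\cdot\Pi_1\lesssim B_1(v_2\cdot B_2),\qquad
v_0\cdot\Pi_2\lesssim(v_1\cdot B_1)B_2 .
\end{gather*}
So it suffices to know \eqref{eq:M} with $\sigma_j=\kappa$ and
$\sigma_i=\sigma_k=0$. By (C4), this is Lemma \ref{lem:interior} if $u_j<0$,
and Lemma \ref{lem:edge} if $u_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
By \eqref{eq:W} we have
$w_0\cdot(B_1B_2)\lesssim(w_1\cdot B_1)(w_2\cdot B_2)$ entrywise. Thus
Proposition \ref{prop:matrix} gives \eqref{eq:Mw}. The theorem now follows
from Propositions \ref{prop:transfer} and A.1.
\end{proof}

The main theorem of \cite{ChToWa} is a special case, with $s_j=0$. Indeed,
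each of its two alternative hypotheses implies $\alpha\ge1$,
$q_1,q_2\le q_0$ and $\beta\ge1+\rho$, and hence $\kappa=0$.

\section{Necessary conditions}\label{sec:nec}

We now show that none of the conditions (C1)--(C4) can be relaxed. We first
test \eqref{eq:M} in two lemmas. For non-negative sequences we write
$(f\otimes g)(x,y)=f(x)g(y)$ and $\nm f{q,s}=\nm{\eabs\cdo^sf}{\ell^q}$. The
unit mass at the origin is denoted by $\delta$. Note that
\[
\nm{f\otimes\delta}{p,q,s}=\nm{\delta\otimes f}{p,q,s}=\nm f{q,s}.
\]
Let $I_m=\{0,\dots,2^m-1\}^n$, $N_m=2^{nm}$ and $\mathbf e=(1,0,\dots,0)$.

\begin{lemma}\label{lem:nec1}
If \eqref{eq:M} holds, then {\rm(C1)}, {\rm(C2)}, {\rm(C3)} and
{\rm(C4)(a)} hold.
\end{lemma}

\begin{proof}
Let $B_1=B_2$ be the identity matrix on $I_m$, and let $m\to\infty$. This
gives (C1).

The choice $B_1=\delta\otimes\delta$, $B_2=\delta\otimes g$ gives
$\nm g{q_0,s_0}\lesssim\nm g{q_2,s_2}$. Symmetrically,
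$\nm f{q_0,s_0}\lesssim\nm f{q_1,s_1}$. The product
$(\delta\otimes f)(g\otimes\delta)$ has the entry $\nm{fg}{\ell^1}$ at the
origin, and the product $(f\otimes\delta)(\delta\otimes g)$ has main diagonal
$fg$. Hence
\[
\nm{fg}{\ell^{1/\rho}}\lesssim\nm f{q_1,s_1}\nm g{q_2,s_2}.
\]
By the converse of H\"older's inequality, these three estimates say that
$\eabs\cdo^{-n(\sigma_i+\sigma_k)}\in\ell^{1/u_j^+}$ for each $j$. This is
(C2).

Next let each of $E$, $F-2^{m+1}\mathbf e$ and $G-2^{m+2}\mathbf e$ be either
the cube $I_m$ or the point $0$. Put $B_1=\one_{E\times F}$ and
$B_2=\one_{F\times G}$, so that $B_1B_2=|F|\one_{E\times G}$. All three
matrices live on diagonals $h$ whose first coordinate has modulus in
$(2^m,5\cdot2^m)$, and $|h|\asymp2^m$. The quasi-norm
$\nm{\one_{E\times F}}{p,q}$ is comparable to $1$, $N_m^{1/q}$ or
$N_m^{1/p+1/q}$, according as none, one or both of the sets are cubes. Thus
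the left-hand side of \eqref{eq:M} divided by the right-hand side is
$\asymp N_m^{c-\sigma}$, with $c$ as follows.
\[
\begin{array}{c|c@{\qquad}c|c}
\text{cubes}&c&\text{cubes}&c\\ \hline
\text{none}&0&E,G&2-\alpha_0-\beta\\
E&u_2&E,F&2-\alpha_1-\beta\\
G&u_1&F,G&2-\alpha_2-\beta\\
F&1-\beta_1-\beta_2&E,F,G&3-\alpha-\beta
\end{array}
\]
So $\sigma\ge\kappa'$, where $\kappa'$ is the largest of these eight numbers.
Since $1/p_0-\beta_1-\beta_2\le2-\alpha_0-\beta$, we have
$\kappa=\max(\kappa',\frac32-\beta)$. Adding the three inequalities
$\sigma_i+\sigma_k\ge u_j$ from (C2) gives
\[
2\sigma\ge u_0+u_1+u_2\ge3-2\beta .
\]
This proves (C3). If $\sigma>0$, then some $\sigma_i+\sigma_k$ is positive,
so the first inequality here is strict by (C2).

Now suppose $\sigma=\kappa>0$. By the last observation $\kappa=\kappa'$, so
one of the eight examples has $c=\sigma$. Normalize its two factors, and add
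them up over $m=3,6,\dots,3L$. Different $m$ occupy disjoint sets of
diagonals, and the product of the sums dominates the sum of the products.
Hence $L^{1/q_0}\lesssim L^{1/q_1+1/q_2}$ for all $L$, which means
$\beta\ge1$.
\end{proof}

\begin{lemma}\label{lem:nec2}
If \eqref{eq:M} holds, then {\rm(C4)(b)} and {\rm(C4)(c)} hold.
\end{lemma}

\begin{proof}
Suppose $\sigma=\kappa>0$ and $\sigma_i+\sigma_k=0$. Then $\sigma_j=\kappa$,
and $u_j\le0$ by (C2). Take finitely supported $B_1(x,y)$ and $B_2(y,z)$.
Translate the variable $y$, $z$ or $x$ by a vector $v$, according as $j=0$,
$1$ or $2$. As $|v|\to\infty$, the weights with indices $i$ and $k$
contribute powers of $|v|$ that cancel. Hence \eqref{eq:M} also holds with
$\sigma_j=\kappa$ and $\sigma_i=\sigma_k=0$. From now on we use these
weights. Condition (C2) for them gives $\kappa>u_i,u_k$. This proves (C4)(b),
and shows that $\kappa=1+\gamma-\beta$.

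Suppose in addition that $u_j=0$. We first exclude $p_0<1$. In that case
$\gamma=\rho=1/p_0$. Take $B_1=f\otimes\delta$ and
$B_2=\delta\otimes\one_{I_m}$.
\begin{itemize}
\item If $j=1$, then $q_0=q_2$ and $\kappa=1/p_0-1/q_1$. Letting
$m\to\infty$ gives $\nm f{\ell^{p_0}}\lesssim\nm f{q_1,n\kappa}$. The case
$j=2$ is symmetric.
\item If $j=0$, then $1/q_1+1/q_2=1/p_0$ and $\kappa=1/q_0$. Take
$f=\one_{I_m}$. For fixed $h$ we have
$|B_1B_2|_{p_0}(h)/N_m^{1/p_0}\to1$. Letting $m\to\infty$ gives
$\eabs\cdo^{-n\kappa}\in\ell^{q_0}$.
\end{itemize}
Each conclusion implies $\eabs\cdo^{-n\kappa}\in\ell^{1/\kappa}$, which is
false.

So $\rho=1$ and $\gamma\le1$. Then $\beta_i+\beta_k=1$ and
$\kappa=\gamma-\beta_j$. By (C4)(a) and (b) we have $0\le\beta_j<\gamma$ and
$\beta_i,\beta_k>1-\gamma$. In particular $\gamma>\frac12$, and all
$\alpha_l,\beta_l$ are non-negative. Hence \eqref{eq:T} holds, and we may
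assume $j=0$. Write
\[
\nm{B_0}*=\nm{B_0}{1/\alpha_0,1/\beta_0,n\kappa},\qquad
S=\sum_{x,z}B_0(z,x)f(x)g(z).
\]
In \eqref{eq:T} take first $B_1=f\otimes\delta$ and $B_2=\delta\otimes g$.
Then take $B_1=f\otimes\one_{I_m}$ and $B_2=\one_{I_m}\otimes g$, divide by
$N_m=N_m^{\beta_1+\beta_2}$, and let $m\to\infty$. We obtain
\begin{align}
S&\lesssim\nm{B_0}*\nm f{\ell^{1/\beta_1}}\nm g{\ell^{1/\beta_2}},
\label{eq:testI}
\\
S&\lesssim\nm{B_0}*\nm f{\ell^{1/\alpha_1}}\nm g{\ell^{1/\alpha_2}}.
\label{eq:testII}
\end{align}
Let $c_L(h)=\eabs h^{-n\gamma}$ for $|h|\le2^L$, and $c_L(h)=0$ otherwise.
Then
\[
\nm{c_L}{1/\beta_0,n\kappa}\asymp L^{\beta_0},\qquad
\nm{c_L}{\ell^{1/\gamma}}\asymp L^\gamma .
\]

Suppose $\gamma=1-\alpha_1$. Take $B_0=\delta\otimes c_L$ and $g=\delta$ in
\eqref{eq:testII}, and take the supremum over $f$. This gives
$L^\gamma\lesssim L^{\beta_0}$, contradicting $\beta_0<\gamma$. In the same
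way $\gamma\ne1-\alpha_2$. Thus $\gamma>\max(1-\alpha_1,1-\alpha_2)$.

Suppose $\gamma=1$. Then $\alpha_0=0$ or $\alpha=1$. Take $f=g=\one_{I_m}$
and $B_0(z,x)=c_L(z-x)\one_{I_m}(x)$ with $m$ large. Then $S\asymp LN_m$ and
$\nm{B_0}*\asymp L^{\beta_0}N_m^{\alpha_0}$. We use \eqref{eq:testI} if
$\alpha_0=0$, and \eqref{eq:testII} if $\alpha=1$. In both cases we get
$L\lesssim L^{\beta_0}$, a contradiction. Thus $\gamma<1$.

It remains to show $\alpha_1+\alpha_2+\beta_0\ge1$, and we may assume
$\alpha_1+\alpha_2<1$. Then $2-\alpha>1-\alpha_0$. Since $\gamma$ exceeds
$\frac12$, $1-\alpha_1$ and $1-\alpha_2$, it follows that $\gamma=2-\alpha$.
Put $F_m=I_m+2^{m+1}\mathbf e$ and $G_m=I_m+2^{m+2}\mathbf e$. With sums over
$m=3,6,\dots,3L$, let
\begin{gather*}
f=\sum N_m^{-\alpha_1}\one_{F_m},\qquad g=\sum N_m^{-\alpha_2}\one_{G_m},
\\
B_0=\sum N_m^{-\alpha_0-\gamma}\one_{G_m\times F_m}.
\end{gather*}
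The terms of $B_0$ have quasi-norm $\asymp1$ and live on disjoint sets of
diagonals. Moreover $S\ge\sum N_m^{2-\alpha-\gamma}=L$. So \eqref{eq:testII}
gives $L\lesssim L^{\beta_0+\alpha_1+\alpha_2}$, as required.
\end{proof}

\begin{thm}\label{thm:nec}
Let $A$ be a real $d\times d$ matrix, and let $p_j,q_j\in(0,\infty]$,
$s_j\in\mathbf R$ and $\omega_j\in\PE(\rr{4d})$, $j=0,1,2$. Suppose that
\eqref{eq:general} holds for all $a_1,a_2\in\GS(\rr{2d})$.
\begin{enumerate}
\item If $\omega_1^A(X,Y)\,\omega_2^A(Y,Z)\lesssim\omega_0^A(X,Z)$, then the
parameters are admissible.
\item If $s_0=s_1=s_2=0$, then the weights satisfy \eqref{eq:W}.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:transfer}, \eqref{eq:Mw} holds. In case (1) we have
$(w_1\cdot B_1)(w_2\cdot B_2)\lesssim w_0\cdot(B_1B_2)$, so \eqref{eq:M}
holds. Apply Lemmas \ref{lem:nec1} and \ref{lem:nec2}.

In case (2), matrices with a single non-zero entry give
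$w_0(x,z)\lesssim w_1(x,y)w_2(y,z)$. This implies \eqref{eq:W}, because the
weights are moderate.
\end{proof}

Theorem \ref{thm:intro} is the case $A=\frac12I$, $\omega_j=1$ of Theorems
\ref{thm:suff} and \ref{thm:nec}. More generally, admissibility is necessary
and sufficient whenever
\[
\omega_0^A(X,Z)=\frac{\vartheta_2(X)}{\vartheta_0(Z)},\qquad
\omega_1^A(X,Y)=\frac{\vartheta_2(X)}{\vartheta_1(Y)},\qquad
\omega_2^A(Y,Z)=\frac{\vartheta_1(Y)}{\vartheta_0(Z)}
\]
with $\vartheta_j\in\PE(\rr{2d})$. These are the weights for which necessary
conditions are given in \cite{CoToWa,ChToWa}, except that the $\vartheta_j$
may now grow exponentially.

\begin{cor}
The space $M^{p,q}_s(\rr{2d})$ is a quasi-Banach algebra under $\wpr_A$ if
and only if \eqref{eq:algebra} holds.
\end{cor}

\begin{proof}
Here $\alpha=1+1/p$, $\beta=1+1/q$, $\sigma=s/n$, $\gamma=\max(1/p,1-1/p)$
and $u_1=u_2=0$. Therefore $\kappa$ is the first maximum in
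\eqref{eq:algebra}. Condition (C1) holds, and (C2) follows from (C3). For
$j=1$ we have $\sigma_0+\sigma_2=u_1=0$ and
$\max(1-\alpha_0,1-\alpha_2)=\gamma$. So (C4)(c) rules out
$\sigma=\kappa>0$. What remains is $\sigma>\kappa$ or $\sigma=\kappa=0$,
which is \eqref{eq:algebra}.
\end{proof}

\begin{rem}
In \eqref{eq:example} we have $\beta=1$, $\sigma_0+\sigma_2=u_1=0$,
$\alpha_0+\alpha_2=1$ and $\sigma=1/p'\le\gamma\le\kappa$. So (C3) can hold
only with equality. Then (C4)(b) reads $p'<t<p$, and (C4)(c) reads
$p'<r<p<\infty$. Conversely, these inequalities imply (C2) and (C3). This
proves \eqref{eq:example}.
\end{rem}

\begin{rem}
Let $s_j=0$. If the exponents satisfy \eqref{eq:unweighted}, then
\eqref{eq:W} characterizes continuity among all triples of moderate weights.
For all other exponents, \eqref{eq:W} is not sufficient, as the choice
$\omega_j=1$ shows. For those exponents and arbitrary weights, Proposition
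\ref{prop:transfer} is still an exact criterion, but we do not make it
explicit. Already when all $p_j=\infty$ it contains the convolution
inequality on $\zz n$ with three arbitrary moderate weights.
\end{rem}

\section*{Appendix}

Test functions need not be dense when an exponent is infinite. Here we
construct the extension of the product, and specify in what sense it is
unique. The notion we use is a variant of narrow convergence
\cite{Sj,CoToWa}. We say that $a^m\to a$ \emph{dominatedly} in
$M^{p,q}_{(\omega),s}$ if $K_{a^m}\to K_a$ pointwise and
$\nm{w\cdot\sup_m[a^m]}{p,q,s}<\infty$.

\begin{propA}
Put $M_j=M^{p_j,q_j}_{(\omega_j),s_j}(\rr{2d})$, and suppose that
\eqref{eq:Mw} holds. Then $\wpr_A$ has exactly one extension to a map
$M_1\times M_2\to M_0$ that preserves dominated convergence. This extension
is bilinear and satisfies \eqref{eq:Kprod} and \eqref{eq:general}.
\end{propA}

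\begin{proof}
For $a_j\in M_j$ define $a_j^m$ by
\[
\op_A(a_j^m)f=(2\pi)^{-2d}\iint_{|X|,|Y|\le m}
K_{a_j}(X,Y)\,(f,\phi_Y)\,\phi_X\,dX\,dY .
\]
Then $a_j^m\in\GS$, and $K_{a_j^m}\to K_{a_j}$ pointwise by the inversion
formula. Also $[a_j^m]\lesssim\Gamma[a_j]\Gamma$ uniformly in $m$. By
\eqref{eq:Gamma} and Lemma \ref{lem:norm}, $a_j^m\to a_j$ dominatedly. This
proves uniqueness.

Let $H_j=\sup_m[a_j^m]$. By \eqref{eq:Mw}, the matrix $w_0\cdot(H_1H_2)$ has
finite quasi-norm. In particular, the entries of $H_1H_2$ are finite and grow
at most exponentially. By Lebesgue's theorem, the Gabor kernels of
$a_1^m\wpr_Aa_2^m$ converge pointwise to the right-hand side $K$ of
\eqref{eq:Kprod}, under a common exponential bound. Short-time Fourier
transforms of elements of $\GS$ have Gaussian decay. So the inversion formula
shows that $a_1^m\wpr_Aa_2^m$ converges weakly in $\GS'$ to a symbol $a_0$
with $K_{a_0}=K$.

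Set $a_1\wpr_Aa_2=a_0$. Since $a\mapsto K_a$ is injective, this is a bilinear
extension of the product. We have $[a_0]\lesssim[a_1][a_2]$, so
\eqref{eq:general} follows from \eqref{eq:Mw} and Lemma \ref{lem:norm}. The
same use of Lebesgue's theorem, for arbitrary dominatedly convergent
sequences, shows that the extension preserves dominated convergence.
\end{proof}

If $p_1,q_1,p_2,q_2$ are finite, then $\GS$ is dense in $M_1$ and $M_2$, and
this is the only continuous extension.

\end{document}
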